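\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\bu}{\mathbf u}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\irr}{\mathrm{irr}}

\begin{document}
\title[Character varieties and subgroup growth]{Character varieties and subgroup growth of right-angled groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the growth rate of the dimension of the unitary character varieties of a right-angled Artin or Coxeter group cannot be computed from the defining graph, not even up to a constant factor. For free groups this rate coincides with the rate of subgroup growth. For right-angled Artin groups we show that it is undecidable whether the two rates coincide.
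\end{abstract}

\maketitle

\section{Introduction and statement of the results}\label{intro}

Let $\Ga$ be a finitely generated group. Its unitary character variety
\[X_\Ga(\U_d)=\Hom(\Ga,\U_d)/\U_d\]
is a compact semialgebraic subset of the complex character variety $X_\Ga(\GL_d(\bC))$. Let $s_n(\Ga)$ be the number of subgroups of $\Ga$ of index at most $n$. We compare the two growth rates
\[\delta(\Ga)=\limsup_{d\to\infty}\frac{\dim X_\Ga(\U_d)}{d^2},\qquad
\sigma(\Ga)=\limsup_{n\to\infty}\frac{\log s_n(\Ga)}{n\log n}.\]
The first measures unitary representations against $\dim\U_d$, and the second measures permutation representations against $\log|S_n|$.

For the free group $F_m$, both rates equal $m-1$. Mozgovoy and Reineke \cite{MR} found a much finer relation. They computed the polynomials counting absolutely irreducible representations of $F_m$ over $\bF_q$, and recovered Hall's subgroup numbers \cite{Hall} in a limit $q\to1$, as one would expect if $S_n$ were the general linear group over a field with one element. They proposed this as a possible link between character varieties and subgroup growth.

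Right-angled groups are a natural class in which to test such a link. Let $L$ be a nonempty finite simple graph. The right-angled Artin group $A_L$ has a generator $x_v$ for each vertex $v$ and a relation $x_ux_v=x_vx_u$ for each edge $\{u,v\}$. Adding the relations $x_v^2=1$ gives the right-angled Coxeter group $W_L$. Baik, Petri and Raimbault \cite{BPR} proved that
\begin{equation}\label{bpr}
\sigma(A_L)=\alpha(L)-1,
\end{equation}
where $\alpha(L)$ is the largest size of a set of pairwise nonadjacent vertices. (For the growth of the dimension of complex character varieties of other groups, see \cite{Rap}.)

We show that $\delta(A_L)$ is controlled by noncommutative versions of $\alpha(L)$. A \emph{packing} of $L$ of size $e\ge1$ is a family of orthogonal projections $P_v$ on $\bC^e$, indexed by the vertices, such that $P_uP_v=0$ for adjacent $u$ and $v$. Write $p_v=\rk(P_v)/e$ and set
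\[\alpha_1(L)=\sup\sum_vp_v,\qquad \alpha_2(L)=\sup\sum_vp_v^2,\]
the suprema being taken over packings of all sizes. The first quantity is the projective packing number of \cite{Rob,MRV}. Packings of size one are independent sets, so $\alpha\le\alpha_2\le\alpha_1$.

\begin{theorem}\label{tA}
For every graph $L$, we have
\[\alpha_2(L)-1\le\delta(A_L)\le\alpha_1(L)-1,\qquad
\tfrac12\alpha_2(L)-1\le\delta(W_L)\le\delta(A_L).\]
\end{theorem}

The numbers $p_v$ add up to at most one on each clique. Hence $\delta(A_L)=\sigma(A_L)$ whenever $L$ can be covered by $\alpha(L)$ cliques, in particular for all perfect graphs. In general, however, no formula like \eqref{bpr} can exist for $\delta$. This is our main result:

\begin{theorem}\label{tB}
There is an algorithm which, given a Turing machine $M$ and an integer $C\ge1$, produces a graph $L$ and an integer $B\ge1$ with the following properties.
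\begin{enumerate}
\item If $M$ halts, then $\delta(A_L)\ge\delta(W_L)\ge CB-1$.
\item If $M$ does not halt, then $\delta(W_L)\le\delta(A_L)\le\alpha_1(L)-1\le B-1$.
\end{enumerate}
Consequently, no algorithm approximates $\delta(A_L)$, or $\delta(W_L)$, to within a constant factor.
\end{theorem}

Here machines are run on the empty input. The result may be surprising, since the groups involved are linear, their word and isomorphism problems are solvable, and $\dim X_\Ga(\U_d)$ is computable for each fixed $d$. One cannot even recognize the groups which behave like free groups:

\begin{theorem}\label{tC}
No algorithm decides, given $L$, whether $\delta(A_L)=\sigma(A_L)$.
\end{theorem}

The same construction has an arithmetic consequence. Let $A_d^\irr(\Ga,q)$ be the number of isomorphism classes of absolutely irreducible $d$-dimensional representations of $\Ga$ over $\bF_q$. For $\Ga=F_m$ with $m\ge2$, this is a polynomial in $q$ of degree $\sigma(\Ga)d^2+1$ by \cite{MR}.

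\begin{theorem}\label{tD}
For every $C\ge1$, there is a right-angled Coxeter group $W$ such that, for every odd prime power $q$,
\[\liminf_{d\to\infty}\frac{\log_qA_d^\irr(W,q)}{d^2}\ge C\,(\sigma(W)+1).\]
\end{theorem}

We emphasize that Theorems \ref{tB} and \ref{tC} concern unitary representations. For $W_L$, Theorem \ref{tB} extends to those components of the complex representation variety which contain a unitary representation (Remark \ref{complex}). We do not know whether it holds for the whole of $X_{W_L}(\GL_d(\bC))$. It would also be interesting to know whether $\delta(A_L)=\alpha_2(L)-1$ for all $L$.

The source of undecidability is the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji, Natarajan, Vidick, Wright and Yuen \cite{MIP} on games with entangled players, which we use as a black box. A translation of games into packing problems is given in \cite{MRV}, but it only concerns $\alpha_1$. This is not enough here, because the two bounds in Theorem \ref{tA} involve different powers of the $p_v$: we need $\alpha_2$ in the halting case to be much larger than $\alpha_1$ in the nonhalting case. In the language of complexity theory, this requires a test of amortized free bit complexity less than one. Classical tests of this kind are due to H{\aa}stad \cite{Has1}. Our main technical result, Theorem \ref{gap}, provides one for packings.

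The construction draws on several known ideas: the conflict graph of \cite{FGLSS}, the folded long code of \cite{BGS}, the noise and the Fourier decoding of \cite{Has2}, and the bipartite pattern of queries of \cite{ST}. Long code tests for entangled players were analyzed by Taller and Vidick \cite{TV}. Two further points are needed in our situation. The queries are distributed over different tensor factors, so that they can be measured simultaneously. Moreover, the usual expansion of the acceptance probability is replaced by an inductive estimate for an intersection of random subspaces.

Section \ref{dim} contains the proof of Theorem \ref{tA}. The necessary facts on games are collected in Section \ref{games}, and the graphs are constructed in Section \ref{graphs}. Theorems \ref{tB} and \ref{tC} are deduced in Section \ref{undec}, and Theorem \ref{tD} in Section \ref{finite}.

\section{Dimension estimates}\label{dim}

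In this section we prove Theorem \ref{tA}. Dimensions of sets are taken in the sense of real semialgebraic geometry, and we freely use the fibre dimension inequalities for semialgebraic maps \cite{BCR}. We first pass from character varieties to spaces of representations.

\begin{lemma}\label{quot}
We have $\dim X_\Ga(\U_d)\ge\dim\Hom(\Ga,\U_d)-d^2$. If $c\ge1$, $c'\ge0$ and $\dim\Hom(\Ga,\U_d)\le cd^2+c'd$ for all $d$, then
\[\dim X_\Ga(\U_d)\le(c-1)d^2+(c'+1)d.\]
\end{lemma}

\begin{proof}
Orbits have dimension at most $d^2$, which gives the first claim. Orbits of irreducible representations have dimension $d^2-1$, so the irreducible locus satisfies
\[\dim X^\irr_\Ga(\U_d)\le(c-1)d^2+c'd+1.\]
Now $X_\Ga(\U_d)$ is covered by the images of the products $\prod_iX^\irr_\Ga(\U_{d_i})$, with $\sum_id_i=d$, under the direct sum maps. Since $\sum_id_i^2\le d^2$, the second claim follows.
\end{proof}

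The upper bound rests on the observation that every $d$-dimensional unitary representation of $A_L$ determines a packing of size $d^2$.

\begin{lemma}\label{upper}
If $L$ has $N$ vertices, then $\dim\Hom(A_L,\U_d)\le\alpha_1(L)d^2+Nd$.
\end{lemma}

\begin{proof}
Number the vertices $1,\dots,N$ and write a representation as a tuple $(g_1,\dots,g_N)$. Let $\mathcal B_j\subset M_d(\bC)$ be the commutant of those $g_i$ for which $i<j$ and $i$ is adjacent to $j$. It is a unital $*$-subalgebra containing $g_j$. Set
\[V_j=(1-\Ad g_j)(\mathcal B_j)\subset\mathcal B_j,\qquad m_j=\dim_\bC V_j.\]
If $i<j$ are adjacent, then $V_i$ lies in the image of $1-\Ad g_i$, and $V_j$ lies in its kernel. As $\Ad g_i$ is unitary for the Hilbert--Schmidt inner product, $V_i$ and $V_j$ are orthogonal. The projections onto the $V_j$ thus form a packing, and
\begin{equation}\label{summ}
\sum_jm_j\le\alpha_1(L)d^2.
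\end{equation}

The level sets of $(m_1,\dots,m_N)$ form a finite semialgebraic partition of $\Hom(A_L,\U_d)$. Let $Z$ be one of them, and let $Z_j$ be its image under the projection to the first $j$ coordinates. On a fibre of $Z_j\to Z_{j-1}$, the algebra $\mathcal B_j$ is constant. Its unitary group $K$ is a compact connected Lie group of rank at most $d$, with complexified Lie algebra $\mathcal B_j$. The fibre consists of elements of $K$ whose conjugacy class in $K$ has dimension $m_j$. Every conjugacy class meets a fixed maximal torus, so the fibre has dimension at most $m_j+d$. Hence $\dim Z\le\sum_j(m_j+d)$, and we conclude by \eqref{summ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
The two lemmas give $\delta(A_L)\le\alpha_1(L)-1$. As $W_L$ is a quotient of $A_L$, we have $\delta(W_L)\le\delta(A_L)$.

For the lower bounds, take a packing $(P_v)$ of size $e$ and put $t=\lfloor d/e\rfloor$. Consider the subspaces
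\[Y_v=P_v(\bC^e)\otimes\bC^t\subset\bC^e\otimes\bC^t\subset\bC^d,\]
which have dimension $p_vd+O(1)$. For each $v$, choose any unitary operator which is the identity on $Y_v^\perp$. Operators belonging to adjacent vertices commute, since the corresponding subspaces are orthogonal. Thus
\[\dim\Hom(A_L,\U_d)\ge\sum_v(\dim_\bC Y_v)^2=d^2\sum_vp_v^2+O(d).\]
The set of involutions in $\U_r$ contains a Grassmannian of real dimension at least $(r^2-1)/2$. Choosing involutions, we therefore obtain
\[\dim\Hom(W_L,\U_d)\ge\tfrac12d^2\sum_vp_v^2+O(d).\]
It remains to apply the first claim of Lemma \ref{quot}.
\end{proof}

The proof shows that the lower bounds also hold with $\liminf$ in place of $\limsup$.

\begin{remark}\label{complex}
The Zariski tangent space of $\Hom(W_L,\GL_d(\bC))$ at a unitary point $(g_1,\dots,g_N)$ is contained in the space of cocycles $Z^1(W_L,M_d(\bC))$. If a cocycle $c$ vanishes on $x_1,\dots,x_{j-1}$, then the relations give $c(x_j)\in\mathcal B_j$ and $\Ad g_j(c(x_j))=-c(x_j)$, so that $c(x_j)\in V_j$. By \eqref{summ}, every irreducible component containing a unitary point has complex dimension at most $\alpha_1(L)d^2$. These components contain the Zariski closure of $\Hom(W_L,\U_d)$. Hence their maximal dimension is at least $CBd^2-o(d^2)$ in case (1) of Theorem \ref{tB}, and at most $Bd^2$ in case (2).
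\end{remark}

\section{Projection games}\label{games}

All Hilbert spaces are finite-dimensional. A \emph{measurement} is a finite family of positive semidefinite operators with sum $1$. It is \emph{projective} if these operators are projections.

A \emph{game} $G$ consists of a probability distribution $\mu$ with rational values on a finite set of pairs of questions $(x,y)$, a nonempty finite set of answers for each question, and a function $D(x,y,a,b)\in\{0,1\}$ which accepts or rejects the answers $(a,b)$. Its \emph{entangled value} is
\[\omega^*(G)=\sup\ \bE_{(x,y)\sim\mu}\sum_{a,b}D(x,y,a,b)\,\langle\psi,(X^x_a\otimes Y^y_b)\psi\rangle.\]
The supremum ranges over all strategies, that is, over all unit vectors $\psi$ in a tensor product of two Hilbert spaces and all measurements $(X^x_a)_a$ and $(Y^y_b)_b$ on the two factors. Allowing only one-dimensional spaces gives the \emph{classical value} $\omega(G)$.

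We use $\mathrm{MIP}^*=\mathrm{RE}$ in the following form.

\begin{theorem}[{\cite[Section 12]{MIP}}]\label{mip}
There is an algorithm which assigns to a Turing machine $M$ a game $G_M$ with the following properties.
\begin{enumerate}
\item If $M$ halts, there are projective measurements $(E^x_a)_a$ and $(F^y_b)_b$ on a common space $\bC^e$, $e\ge1$, such that whenever $\mu(x,y)>0$, the operators $E^x_a$ and $F^y_b$ commute, and their product is zero if $D(x,y,a,b)=0$.
\item If $M$ does not halt, then $\omega^*(G_M)\le1/2$.
\end{enumerate}
\end{theorem}

Property (1) is obtained by restricting what is called a value-one PCC (projective, consistent and commuting) strategy in \cite{MIP} to the support of its state. In \cite{MS}, such strategies are called perfect oracularizable strategies.

In a \emph{projection game} $H$, we denote the pairs of questions by $(u,w)$ and the sets of answers by $S_u$ and $S_w$. Each pair of positive probability comes with a map $\pi_{wu}:S_w\to S_u$, and answers $(a,s)$ are accepted if and only if $\pi_{wu}(s)=a$. By an \emph{exact solution} of $H$ we mean projective measurements $(X^u_a)_a$ and $(Y^w_s)_s$ on a common space $\bC^e$, $e\ge1$, such that
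\begin{equation}\label{exact}
X^u_a=\sum_{s:\ \pi_{wu}(s)=a}Y^w_s
\end{equation}
for all pairs $(u,w)$ of positive probability.

The projection game $H^l$ consists of $l$ independent copies of $H$, played simultaneously, all of which have to be won. Tensor powers of an exact solution of $H$ are exact solutions of $H^l$. Dinur, Steurer and Vidick \cite{DSV} proved that there are absolute constants $c,c'>0$ such that
\begin{equation}\label{dsv}
\omega^*(H^l)\le\bigl(1-c\,(1-\omega^*(H))^{c'}\bigr)^{l/2}
\end{equation}
for every projection game $H$. The following consequence of these results uses the standard method of oracularization. We include the argument for completeness.

\begin{corollary}\label{outer}
There is an algorithm which, given a Turing machine $M$ and a rational number $\theta>0$, produces a projection game $H$ such that $H$ has an exact solution if $M$ halts, and $\omega^*(H)\le\theta$ otherwise.
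\end{corollary}

\begin{proof}
By \eqref{dsv}, it suffices to treat $\theta=39/40$. Draw a pair $w=(x,y)$ of questions of $G_M$, and let $S_w$ be the set of accepted pairs of answers. (If this set is empty for some $w$ of positive probability, then $M$ does not halt, and we output a fixed projection game of entangled value $1/2$.) Let $u$ be $(x,1)$ or $(y,2)$, each with probability $1/2$, and let $\pi_{wu}$ be the projection to the corresponding answer. If $M$ halts, then
\[X^{x,1}_a=E^x_a,\qquad X^{y,2}_b=F^y_b,\qquad Y^w_{(a,b)}=E^x_aF^y_b\]
is an exact solution.

Suppose that $M$ does not halt, and consider a strategy $(\psi,X,Y)$ for $H$ which loses with probability $\eta$. By Naimark's dilation theorem, we may assume that it is projective. Write $Y^w_{a\bullet}$ and $Y^w_{\bullet b}$ for the marginals of $Y^w$. If $\eta_1,\eta_2$ are the probabilities of losing conditioned on the two types of $u$, then $\eta_1+\eta_2=2\eta$ and
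\begin{align*}
\bE\sum_a\|(X^{x,1}_a\otimes1-1\otimes Y^w_{a\bullet})\psi\|^2&=2\eta_1,\\
\bE\sum_b\|(X^{y,2}_b\otimes1-1\otimes Y^w_{\bullet b})\psi\|^2&=2\eta_2.
\end{align*}
We play $G_M$ as follows. The first player uses $X^{x,1}$. The second player draws a new pair $w'=(x',y)$ from $\mu$ conditioned on $y$, and uses $(Y^{w'}_{\bullet b})_b$. Consider the families of vectors
\[\phi_{ab}=(X^{x,1}_a\otimes Y^{w'}_{\bullet b})\psi,\quad
\phi'_{ab}=(X^{x,1}_a\otimes Y^{w}_{\bullet b})\psi,\quad
\phi''_{ab}=(1\otimes Y^w_{\bullet b}Y^w_{a\bullet})\psi,\]
with the norm $\|\phi\|^2=\bE\sum_{a,b}\|\phi_{ab}\|^2$. The two identities above give $\|\phi'-\phi''\|=\sqrt{2\eta_1}$ and $\|\phi-\phi'\|\le2\sqrt{2\eta_2}$. Hence $\|\phi-\phi''\|^2\le20\eta$. Since $\phi''_{ab}=0$ for rejected answers, our strategy for $G_M$ loses with probability at most $20\eta$. Therefore $\eta\ge1/40$.
\end{proof}

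\section{From games to graphs}\label{graphs}

This section is devoted to the following result.

\begin{theorem}\label{gap}
Given a projection game $H$ and an integer $k\ge1$, one can compute a graph $L$ and an integer $B\ge1$ with the following properties, where $\theta_k=1/(4k\cdot16^k)$.
\begin{enumerate}
\item If $H$ has an exact solution, then $L$ has a packing with $\sum_vp_v^2\ge2^{k-11}B$. If the matrices of the solution have entries in $\bZ[1/2]$, then so do those of the packing.
\item If $\omega^*(H)\le\theta_k$, then $\alpha_1(L)\le B$.
\item If $\omega(H)\le\theta_k$, then $\alpha(L)\le B$.
\end{enumerate}
\end{theorem}

We write $\tau$ for the trace on a matrix algebra normalized by $\tau(1)=1$, and $\|T\|_2=\tau(T^*T)^{1/2}$.

\subsection{The graph}
Put $\eps=1/(8k)$ and consider the following random experiment. First draw $k$ independent pairs of questions $(u_1,w_1),\dots,(u_k,w_k)$ of $H$. Set
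\begin{align*}
\bu&=(u_1,\dots,u_k),& S(\bu)&=S_{u_1}\times\dots\times S_{u_k},\\
z_j&=(j;u_1,\dots,u_{j-1},w_j,u_{j+1},\dots,u_k),& S(z_j)&=S_{u_1}\times\dots\times S_{w_j}\times\dots\times S_{u_k}.
\end{align*}
Note that $z_j$ does not record $u_j$. Let $\pi_j:S(z_j)\to S(\bu)$ be the map which applies $\pi_{w_ju_j}$ to the $j$-th coordinate. Next draw, independently for $1\le i\le4$ and $1\le j\le k$, functions
\[f_i:S(\bu)\to\{\pm1\},\qquad g_j:S(z_j)\to\{\pm1\},\qquad \nu_{ij}:S(z_j)\to\{\pm1\}.\]
The functions $f_i$ and $g_j$ are uniformly distributed, whereas the values of $\nu_{ij}$ are independent and equal $-1$ with probability $\eps$. Finally, set
\[h_{ij}=(f_i\circ\pi_j)\,g_j\,\nu_{ij}:S(z_j)\to\{\pm1\}.\]
All probabilities are rational. We can therefore realize the experiment on a finite set $\Omega$ with the uniform measure, and we may assume that $R=|\Omega|$ is divisible by $4^k$. We put
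\[B=32\cdot4^{-k}R.\]

A \emph{literal} is a pair $(z,h)$, where $z$ is a possible value of one of the $z_j$ and $h:S(z)\to\{\pm1\}$ is a function. It should be thought of as the assertion that $h$ takes the value $1$ on the answer to $z$. The literals $(z,h)$ and $(z,-h)$ are called \emph{opposite}. We say that a triple
\[(r,a,b)\in\Omega\times\{\pm1\}^4\times\{\pm1\}^k\]
\emph{carries} the literals $(z_j,a_ib_jh_{ij})$, for $1\le i\le4$ and $1\le j\le k$, determined by the outcome $r$.

The vertices of $L$ are the triples which do not carry two opposite literals. Two vertices are adjacent if one of them carries the opposite of a literal carried by the other. The graph is nonempty, as one sees by taking all functions and signs equal to $1$, and it has at most $2^{k+4}R$ vertices.

\subsection{Construction of a packing}
We prove part (1). Let $(X,Y)$ be an exact solution on $\bC^e$. For $z=(j;u_1,\dots,w_j,\dots,u_k)$, the tensor product
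\[X^{u_1}\otimes\dots\otimes Y^{w_j}\otimes\dots\otimes X^{u_k}\]
is a projective measurement on $(\bC^e)^{\otimes k}$ indexed by $S(z)$. Let $E(z,h)$ be the sum of its members indexed by $h^{-1}(1)$. Then $E(z,h)E(z,-h)=0$.

Fix $r\in\Omega$. An element $s\in\prod_jS_{w_j}$ determines a projection $Y_s=\bigotimes_jY^{w_j}_{s_j}$. By applying the maps $\pi_{w_lu_l}$, it also determines elements $s^{(j)}\in S(z_j)$ and $\bar s\in S(\bu)$, with $\pi_j(s^{(j)})=\bar s$. By \eqref{exact},
\[E(z_j,h)=\sum_{s:\ h(s^{(j)})=1}Y_s.\]
In particular, the projections attached to the literals carried by a vertex $v=(r,a,b)$ commute with each other. Let $P_v$ be their product. The $P_v$ form a packing, and their entries lie in any subring of $\bC$ containing those of $X$ and $Y$.

Call $s$ \emph{good} if $\nu_{ij}(s^{(j)})=1$ for all $i$ and $j$. In this case, put $a_i=f_i(\bar s)$ and $b_j=g_j(s^{(j)})$. Then $a_ib_jh_{ij}(s^{(j)})=1$ for all $i$ and $j$. Hence $(r,a,b)$ is a vertex, and $Y_s\le P_{(r,a,b)}$. Once the questions are fixed, each $s$ is good with probability $(1-\eps)^{4k}\ge1/2$. Since the $Y_s$ are mutually orthogonal with sum $1$, it follows that $\sum_vp_v\ge R/2$. By the Cauchy--Schwarz inequality,
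\[\sum_vp_v^2\ge\frac{(R/2)^2}{2^{k+4}R}=2^{-k-6}R=2^{k-11}B.\]

\subsection{Intersections of random subspaces}
We turn to parts (2) and (3). Let $(P_v)$ be any packing of $L$, of size $e$. For a literal $(z,h)$, let $F(z,h)\subset\bC^e$ be the sum of the images of the $P_v$, over all vertices $v$ carrying this literal. By the definition of the edges, $F(z,h)$ is orthogonal to $F(z,-h)$. We can therefore choose self-adjoint unitary operators $O_z(h)$ such that
\begin{equation}\label{odd}
O_z(-h)=-O_z(h),\qquad O_z(h)=1\ \text{ on }F(z,h).
\end{equation}
No commutation relations between these operators are assumed.

For $r\in\Omega$ and $a\in\{\pm1\}^4$, define self-adjoint operators
\[T_j=\frac14\sum_{i=1}^4O_{z_j}(a_ih_{ij}).\]
Let $Q_j$ be the orthogonal projection onto $\bigcap_{l\le j}\ker(1-T_l^2)$, and let $Q_0=1$. If $(r,a,b)$ is a vertex, then $T_j$ acts on the image of $P_{(r,a,b)}$ as the scalar $b_j$, by \eqref{odd}. Thus $P_{(r,a,b)}\le Q_k$. Vertices with the same $(r,a)$ and different $b$ are adjacent, so that
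\[\sum_bp_{(r,a,b)}\le\tau(Q_k).\]
Replacing $f_i$ by $a_if_i$ does not change the distribution of the experiment. Hence the expectation of $\tau(Q_k)$ does not depend on $a$. From now on we take $a=(1,1,1,1)$, and we have
\begin{equation}\label{total}
\sum_vp_v\le16R\cdot\bE\,\tau(Q_k).
\end{equation}

Since $Q_jT_j^2=Q_j$, $Q_j\le Q_{j-1}$ and $T_j^2\ge0$, we have
\[\tau(Q_j)=\tau(Q_jT_j^2)\le\tau(Q_{j-1}T_j^2).\]
Condition on $\bu$ and $f=(f_1,\dots,f_4)$. The data $(w_j,g_j,\nu_{1j},\dots,\nu_{4j})$ for different $j$ are then independent, and therefore so are $T_j$ and $Q_{j-1}$. Moreover,
\[\bE[T_j^2\mid\bu,f]=\frac14+\frac1{16}\sum_{i\ne i'}K_{ii'j},\qquad
K_{ii'j}=\bE[O_{z_j}(h_{ij})O_{z_j}(h_{i'j})\mid\bu,f].\]
Using $|\tau(Q_{j-1}K)|\le\|K\|_2$, we arrive at
\begin{equation}\label{rec}
\bE\,\tau(Q_j)\le\frac14\,\bE\,\tau(Q_{j-1})+\frac1{16}\sum_{i\ne i'}\bE\,\|K_{ii'j}\|_2.
\end{equation}

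\subsection{Estimate of the correlations}
It remains to bound the error term in \eqref{rec}.

\begin{lemma}\label{corr}
For all $j$ and all $i\ne i'$, we have $\bE\,\|K_{ii'j}\|_2^2\le4k\,\omega^*(H)$. If $e=1$, then $\omega^*(H)$ can be replaced by $\omega(H)$.
\end{lemma}

\begin{proof}
For a subset $J$ of the domain of a function $h$, put $\chi_J(h)=\prod_{s\in J}h(s)$. Consider the Fourier expansion
\[O_z(h)=\sum_{J\subset S(z)}\widehat O_z(J)\chi_J(h).\]
The coefficients are self-adjoint, and $\sum_J\widehat O_z(J)^2=1$ by Parseval's identity. Thus the operators $\widehat O_z(J)^2$ form a measurement. By \eqref{odd}, they vanish unless $|J|$ is odd, and all sums below are restricted to such $J$.

For $J\subset S(z_j)$, let $\pi_{j*}J\subset S(\bu)$ be the set of elements having an odd number of preimages in $J$. This set is nonempty if $|J|$ is odd. Put $\rho=(1-2\eps)^2$. Averaging $O_{z_j}(h_{ij})O_{z_j}(h_{i'j})$ over $g_j$ removes the products of distinct Fourier coefficients. Averaging also over $\nu_{ij}$ and $\nu_{i'j}$, we are left with
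\[\sum_J\rho^{|J|}\,\widehat O_{z_j}(J)^2\,\chi_{\pi_{j*}J}(f_if_{i'}).\]
Consequently,
\[K_{ii'j}=\sum_{I\subset S(\bu)}N_I\,\chi_I(f_if_{i'}),\qquad
N_I=\bE\Bigl[\sum_{J:\ \pi_{j*}J=I}\rho^{|J|}\,\widehat O_{z_j}(J)^2\ \Big|\ \bu\Bigr].\]
The operators $N_I$ depend only on $j$ and $\bu$. They are positive semidefinite, $N_\emptyset=0$, and $\sum_IN_I\le1$. Since $f_if_{i'}$ is uniformly distributed,
\begin{equation}\label{pars}
\bE\,\|K_{ii'j}\|_2^2=\bE\sum_I\tau(N_I^2).
\end{equation}

We now fix the questions $u_l$ for $l\ne j$ and describe a strategy for $H$, whose questions we call $(u_j,w_j)$. The first player then knows $\bu$, and the second knows $z_j$. They share the maximally entangled vector $\psi\in\bC^e\otimes\bC^e$, for which $\langle\psi,(X\otimes Y^{\mathsf T})\psi\rangle=\tau(XY)$. The first player measures with the $N_I$, completed to a measurement by one more outcome on which the answer is arbitrary. On obtaining $I$, this player picks a uniformly random element of $I$ and answers with its $j$-th coordinate. The second player measures with the transposes of the $\widehat O_{z_j}(J)^2$, picks a uniformly random element of the outcome $J$, and answers with its $j$-th coordinate.

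The pair $(I,J)$ occurs with probability $\tau(N_I\widehat O_{z_j}(J)^2)$. If $I=\pi_{j*}J$, then each element of $I$ has a preimage in $J$, so the players win with probability at least $1/|J|$. Now
\[|J|\rho^{|J|}\le\sum_{l\ge0}\rho^l=\frac1{4\eps(1-\eps)}\le4k.\]
Averaging over the questions $u_l$ for $l\ne j$, which are independent of $(u_j,w_j)$, we get
\[\omega^*(H)\ge\frac1{4k}\,\bE\sum_J\rho^{|J|}\,\tau\bigl(N_{\pi_{j*}J}\,\widehat O_{z_j}(J)^2\bigr)
=\frac1{4k}\,\bE\sum_I\tau(N_I^2).\]
Together with \eqref{pars}, this is the first claim. If $e=1$, the strategies are classical.
\end{proof}

We can now finish the proof of Theorem \ref{gap}. Assume that $\omega^*(H)\le\theta_k$, or that $e=1$ and $\omega(H)\le\theta_k$. By Lemma \ref{corr}, we have $\bE\,\|K_{ii'j}\|_2\le4^{-k}$. There are twelve pairs $i\ne i'$, so \eqref{rec} becomes
\[\bE\,\tau(Q_j)\le\tfrac14\,\bE\,\tau(Q_{j-1})+\tfrac34\cdot4^{-k}.\]
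By induction, $\bE\,\tau(Q_j)\le4^{-j}+4^{-k}$. Inserting this into \eqref{total} gives
\[\sum_vp_v\le32\cdot4^{-k}R=B.\]
This proves parts (2) and (3).\qed

\section{Undecidability}\label{undec}

\begin{proof}[Proof of Theorem \ref{tB}]
Choose $k$ with $2^{k-12}\ge C$. Apply Corollary \ref{outer} to $M$ and $\theta_k$, and apply Theorem \ref{gap} to the resulting game. If $M$ halts, then $\alpha_2(L)\ge2CB$. If it does not, then $\alpha_1(L)\le B$. Both assertions now follow from Theorem \ref{tA}.

Suppose that for some integer $c\ge2$, an algorithm returned a rational number $x$ with $\delta/c\le x\le c\,\delta$, where $\delta$ stands for $\delta(A_L)$ or for $\delta(W_L)$. Take $C=c^2$. Then $x\ge cB-1/c$ if $M$ halts, and $x\le cB-c$ otherwise. This would solve the halting problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Given $M$, let $L$ and $B$ be as in Theorem \ref{tB}, with $C=2$. Form a graph $L'$ by adding $B$ pairwise nonadjacent vertices, each of them joined to all vertices of $L$. Then $A_{L'}=A_L\times F_B$ and $\alpha(L')=\max\{\alpha(L),B\}$. We also have
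\begin{equation}\label{join}
\alpha_1(L')\le\max\{\alpha_1(L),B\}.
\end{equation}
Indeed, in a packing of $L'$ of size $e$, let the images of the projections belonging to $L$ span a subspace of dimension $pe$. These projections contribute at most $p\,\alpha_1(L)$ to $\sum_vp_v$. The other projections have images in the orthogonal complement, and contribute at most $(1-p)B$.

Now compute $\alpha(L)$. If $\alpha(L)>B$, then $\alpha_1(L)>B$, and so $M$ halts. Otherwise $\alpha(L')=B$, and $\sigma(A_{L'})=B-1$ by \eqref{bpr}. If $M$ halts, then
\[\delta(A_{L'})\ge\delta(A_L)\ge2B-1>\sigma(A_{L'}).\]
If $M$ does not halt, then $\alpha(L')=\alpha_2(L')=\alpha_1(L')=B$ by \eqref{join}, and Theorem \ref{tA} gives $\delta(A_{L'})=\sigma(A_{L'})$. An algorithm deciding this equality would thus decide whether $M$ halts.
\end{proof}

\section{Counting over finite fields}\label{finite}

For Theorem \ref{tD} we do not need Theorem \ref{mip}. We use instead the magic square of Mermin and Peres \cite{Mer,Per}. Let $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and consider the following array of symmetric integer matrices of order two:
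\[\begin{array}{ccc}
X\otimes1&1\otimes X&X\otimes X\\
1\otimes Z&Z\otimes1&Z\otimes Z\\
X\otimes Z&Z\otimes X&XZ\otimes ZX.
\end{array}\]
The matrices in each row and in each column commute. Their product is $-1$ for the last column and $1$ for the other five lines.

Define a projection game $H_0$ as follows. The question $w$ is a uniformly random line, and $u$ is a uniformly random cell of $w$. The set $S_w$ consists of the fillings of $w$ by signs having the prescribed product, $S_u=\{\pm1\}$, and $\pi_{wu}$ is evaluation at $u$. The spectral projections of the cells and the joint spectral projections of the lines form an exact solution with entries in $\bZ[1/2]$. On the other hand, no filling of the whole square by signs has the six prescribed products, so $\omega(H_0)<1$. By Raz's parallel repetition theorem \cite{Raz}, it follows that $\omega(H_0^l)\to0$ as $l\to\infty$.

\begin{proof}[Proof of Theorem \ref{tD}]
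Choose $k$ with $2^{k-14}\ge C$, and then $l$ with $\omega(H_0^l)\le\theta_k$. Theorem \ref{gap} yields a graph $L$ with $\alpha(L)\le B$, together with a packing $(P_v)$ over $\bZ[1/2]$, of some size $e$, such that $\sum_vp_v^2\ge8CB$. Let $L^+$ be obtained from $L$ by adding three isolated vertices, and let $W=W_{L^+}$. As $W$ is a quotient of $A_{L^+}$, formula \eqref{bpr} gives
\[\sigma(W)+1\le\alpha(L^+)\le B+3\le4B.\]

Let $q$ be odd and put $t=\lfloor d/e\rfloor$. The image of $P_v$ is a free direct summand of $\bZ[1/2]^e$. Hence the matrices $(P_v\otimes1_t)\oplus0$ reduce to idempotents $\bar P_v\in M_d(\bF_q)$ of rank $r_v=te\,p_v$, and $\bar P_u\bar P_v=\bar P_v\bar P_u=0$ for adjacent $u$ and $v$. Let $x_v$ act as the identity on the kernel of $\bar P_v$, and as an arbitrary operator of square one on its image. Every such choice defines a representation of $W_L$.

Counting decompositions of $\bF_q^r$ into two subspaces of dimensions $\lfloor r/2\rfloor$ and $\lceil r/2\rceil$, we find at least $q^{(r^2-1)/2}$ operators of square one in $\GL_r(\bF_q)$. Therefore
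\[\log_q|\Hom(W_L,\GL_d(\bF_q))|\ge\sum_v\frac{r_v^2-1}2\ge4CBd^2-O(d).\]

Finally, send the three additional generators of $W$ to $\mathrm{diag}(-1,1,\dots,1)$ and to the permutation matrices of the maps $i\mapsto-i$ and $i\mapsto1-i$ on $\bZ/d\bZ$. The algebra generated by these matrices contains a diagonal matrix unit and the cyclic shift, so it is all of $M_d(\bF_q)$. Each homomorphism $W_L\to\GL_d(\bF_q)$ thus extends to an absolutely irreducible representation of $W$. An isomorphism between two such extensions commutes with the three fixed matrices and is therefore scalar. Distinct homomorphisms consequently give nonisomorphic representations, and
\[\liminf_{d\to\infty}\frac{\log_qA^\irr_d(W,q)}{d^2}\ge4CB\ge C\,(\sigma(W)+1).\qedhere\]
\end{proof}

\begin{remark}
By Theorem \ref{tA} and \eqref{bpr}, the graph $L$ in this proof also satisfies $\delta(A_L)+1\ge8C\,(\sigma(A_L)+1)$. Thus the two growth rates can differ by an arbitrarily large factor, independently of Theorem \ref{mip}.
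\end{remark}

\end{document}
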